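\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[The lowest Robin eigenvalue under a mean curvature constraint]{The lowest Robin eigenvalue in the exterior of a non-convex set under a mean curvature constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian with attractive Robin boundary conditions outside a smooth compact set. In three dimensions we prove that the ball maximises the lowest eigenvalue among all sets with a given average of the positive part of the mean curvature. No convexity or topological assumption is made on the set, beyond connectedness of its exterior. The result fails for every $L^p$-average with $p<1$, and also for the signed average. In all higher dimensions we obtain the same conclusion for the $L^{5/4}$-average, and for the plain average if the set is convex. Previously, both convexity and the $L^{d-1}$-average were needed in dimension $d\ge3$. The main tool is a sharp upper bound on the screened capacity.
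\end{abstract}

\maketitle

\section{Introduction}

The Faber--Krahn inequality singles out the ball as the minimiser of the first Dirichlet eigenvalue. For Robin conditions with a negative parameter one maximises instead, and the answer depends on the constraint. At fixed volume the ball can lose to a spherical shell~\cite{FK}. At fixed perimeter it wins: this was shown in the plane in~\cite{AFK}, for convex sets in~\cite{BFNT}, and in general in the recent preprint~\cite{Zhao}.

Krej\v{c}i\v{r}\'{\i}k and Lotoreichik~\cite{KL1} opened the corresponding question for exterior domains. Throughout the paper, $\Omega\subset\Real^d$ is a non-empty bounded open set with $C^\infty$-smooth boundary $\Sigma:=\partial\Omega$, whose exterior $\Omega^\ext:=\Real^d\setminus\overline\Omega$ is connected. We call such sets \emph{admissible}; they need not be connected. For $\alpha<0$, the bottom of the spectrum of the Robin Laplacian in~$\Omega^\ext$ is
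\begin{equation}\label{Rayleigh}
  \lambda_1^\alpha(\Omega^\ext):=\inf_{0\ne u\in W^{1,2}(\Omega^\ext)}
  \frac{\int_{\Omega^\ext}|\nabla u|^2+\alpha\int_\Sigma|u|^2}{\int_{\Omega^\ext}|u|^2}\,.
\end{equation}
The main theorem of~\cite{KL1} says that, among convex planar sets of given perimeter or area, the disk maximises~\eqref{Rayleigh}. For $d\ge3$, neither the perimeter nor the volume constraint leads to the ball \cite[Sec.~5.3]{KL1}, \cite{BGGLP}, although the ball is a local maximiser at fixed volume~\cite{Bundrock}.

The average curvature of a simple closed planar curve is $2\pi/|\Sigma|$. The perimeter constraint is therefore also a curvature constraint, and it is in this form that it can be generalised. Let~$M$ be the mean curvature of~$\Sigma$, normalised so that $M=1/R$ on the boundary of a ball~$B_R$ of radius~$R$. With $t_+:=\max\{t,0\}$, set
\[
  \cM_p(\Sigma):=\left(\frac1{|\Sigma|}\int_\Sigma M_+^{\,p}\right)^{1/p},\qquad p>0\,.
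\]
This number is positive and non-decreasing in~$p$, and $\cM_p(\partial B_R)=1/R$. The best global results known to us are the following (see also the account in~\cite{KL3}).

\setcounter{Theorem}{-1}
\begin{Theorem}[Krej\v{c}i\v{r}\'{\i}k and Lotoreichik~\cite{KL2}]\label{Thm.old}
Let $\alpha<0$. Then $\lambda_1^\alpha(\Omega^\ext)\le\lambda_1^\alpha(B_R^\ext)$ in each of these cases:
\begin{enumerate}
\item[(i)] $d=2$, $\Omega$ has $J$ simply connected components, and $2\pi R=|\Sigma|/J$;
\item[(ii)] $d\ge3$, $\Omega$ is convex, and $1/R=\cM_{d-1}(\Sigma)$.
\end{enumerate}
\end{Theorem}

Part~(ii) falls short of the planar theory in two respects. It requires convexity, and it involves a high power of the curvature (the Willmore energy if $d=3$). We remove the convexity and lower the power at the same time.

\begin{Theorem}\label{Thm}
Let $d\ge2$ and $R>0$. Assume that
\[
  p\ge1\quad\text{if}\quad d\le3\,,\qquad\qquad p\ge\tfrac54\quad\text{if}\quad d\ge4\,.
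\]
Then, for every $\alpha<0$,
\begin{equation}\label{result}
  \max_{\cM_p(\partial\Omega)=1/R}\lambda_1^\alpha(\Omega^\ext)=\lambda_1^\alpha(B_R^\ext)\,,
\end{equation}
where the maximum runs over all admissible sets $\Omega\subset\Real^d$. Within the class of convex admissible sets, \eqref{result} holds for every $p\ge1$ in every dimension.
\end{Theorem}

Since $R\mapsto\lambda_1^\alpha(B_R^\ext)$ is non-increasing, a smaller~$p$ gives a stronger statement. For convex planar sets and $p=1$, Theorem~\ref{Thm} is the isoperimetric result of~\cite{KL1}. The whole planar case follows from Theorem~\ref{Thm.old}\,(i), and our contribution concerns $d\ge3$. In dimension three the theorem takes the explicit form
\begin{equation}\label{3D}
  \lambda_1^\alpha(\Omega^\ext)\le-\left(|\alpha|-\frac1{|\Sigma|}\int_\Sigma M_+\right)_+^2 .
\end{equation}

For $d\ge3$, the ball is the only maximiser whenever $\lambda_1^\alpha(B_R^\ext)<0$. Moreover, \eqref{result} is false for every $p<1$, even among convex sets, and it is false if $\cM_1$ is replaced by the average of~$M$ itself. The range of exponents is thus optimal for $d=3$, and for convex sets in all dimensions $d\ge3$. We do not settle the remaining case of non-convex sets with $d\ge4$ and $1\le p<5/4$.

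Theorem~\ref{Thm} rests on an estimate for the \emph{screened capacity}
\begin{equation}\label{cap}
  \Capa_k(\Omega):=\inf\left\{\int_{\Omega^\ext}\big(|\nabla u|^2+k^2|u|^2\big)\ :\ u\in W^{1,2}(\Omega^\ext),\ u=1\text{ on }\Sigma\right\},\qquad k>0\,.
\end{equation}
With $K_\mu$ denoting the modified Bessel function of the second kind, put
\begin{equation}\label{f}
  f_k(m):=k\,\frac{K_{d/2}(k/m)}{K_{d/2-1}(k/m)}\quad\text{for}\quad m>0\,,\qquad f_k(0):=k\,.
\end{equation}

\begin{Theorem}\label{Thm.cap}
Let $d\ge3$ and $k>0$. Every admissible set satisfies
\begin{equation}\label{cap.bound}
  \Capa_k(\Omega)\le\int_\Sigma f_k(M_+)\,,
\end{equation}
with equality for balls. For $d=3$ this reads $\Capa_k(\Omega)\le k\,|\Sigma|+\int_\Sigma M_+$.
\end{Theorem}

The closest earlier results concern the unscreened case $k=0$. Bounding the electrostatic capacity by means of the inverse mean curvature flow is an idea of Bray and Miao~\cite{BM}. Freire and Schwartz~\cite{FS} used it to obtain the bound $(d-2)\int_\Sigma M$ for mean-convex outer-minimising boundaries. Xiong~\cite{Xiong} combined such estimates with an observation of Payne~\cite{Payne} to bound the first exterior Steklov eigenvalue. By~\cite{Bundrock}, that eigenvalue determines the coupling at which $\lambda_1^\alpha(\Omega^\ext)$ becomes negative. To reach all couplings we use a different flow, whose speed is $1/f_k(M)$ where $M\ge0$. For $d=3$, a flow with this speed is an instance of the one studied by Moore~\cite{Moore}. We borrow the elliptic regularisation of Huisken and Ilmanen~\cite{HI}, but we work only with smooth solutions of the regularised equation and need no theory of weak flows.

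Section~\ref{Sec.pre} reduces the spectral problem to the capacity. Section~\ref{Sec.ball} treats the ball and the function~$f_k$. Theorems~\ref{Thm.cap} and~\ref{Thm} are proved in Sections~\ref{Sec.cap} and~\ref{Sec.proof}, respectively. Uniqueness, sharpness and the open case are discussed in Section~\ref{Sec.end}.

\section{The spectral problem and the screened capacity}\label{Sec.pre}

From now on $d\ge3$, unless stated otherwise. We write $n:=d-1$ and denote by~$\nu$ the outer unit normal to~$\Omega$, so that $\dive_\Sigma\nu=nM$. All functions are real-valued.

The Robin Laplacian in~$\Omega^\ext$ is the self-adjoint operator associated with the numerator of~\eqref{Rayleigh}. Its boundary condition is $\partial_\nu u=\alpha u$, and its essential spectrum is $[0,\infty)$; see \cite[Sec.~2]{KL2}. In particular, $\lambda_1^\alpha(\Omega^\ext)\le0$.

\begin{Proposition}\label{Prop.reduction}
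Let $\alpha<0$ and $k>0$ satisfy $\Capa_k(\Omega)\le|\alpha|\,|\Sigma|$. Then $\lambda_1^\alpha(\Omega^\ext)\le-k^2$. If equality holds, there is a non-negative $u\in C^\infty(\overline{\Omega^\ext})$ such that
\begin{equation}\label{over}
  \Delta u=k^2u\ \text{ in }\Omega^\ext,\qquad u=1,\ \ \partial_\nu u=\alpha\ \text{ on }\Sigma\,,\qquad u,\nabla u\to0\ \text{ at infinity}\,.
\end{equation}
\end{Proposition}

\begin{proof}
The infimum in~\eqref{cap} is the squared distance from the origin to a closed affine subspace of a Hilbert space. Hence it has a unique minimiser~$u$. Since~$|u|$ is a minimiser too, $u\ge0$. We have
\[
  \int_{\Omega^\ext}|\nabla u|^2+\alpha\int_\Sigma u^2+k^2\int_{\Omega^\ext}u^2=\Capa_k(\Omega)-|\alpha|\,|\Sigma|\le0\,,
\]
which gives the inequality. If $\lambda_1^\alpha(\Omega^\ext)=-k^2$, then~$u$ minimises~\eqref{Rayleigh} and is therefore an eigenfunction. Smoothness and decay follow from elliptic estimates, because $u\in L^2(\Omega^\ext)$.
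\end{proof}

\section{The exterior of a ball}\label{Sec.ball}

Fix $k>0$ and abbreviate $f:=f_k$. The function $\psi(r):=r^{1-d/2}K_{d/2-1}(kr)$ is the decaying solution of $\psi''+n\psi'/r=k^2\psi$, and $-\psi'(r)/\psi(r)=f(1/r)$; see \cite[Sec.~9.6]{AS}. Consequently,~$f$ obeys the Riccati equation
\begin{equation}\label{Riccati}
  m^2f'(m)+f(m)^2-nm\,f(m)=k^2,\qquad m>0\,,
\end{equation}
and an integration by parts yields
\begin{equation}\label{cap.ball}
  \frac{\Capa_k(B_R)}{|\partial B_R|}=\frac1{R^n\psi(R)^2}\int_R^\infty\big(\psi'^2+k^2\psi^2\big)\,r^n\,dr=f(1/R)\,.
\end{equation}
According to \cite[Sec.~2]{KL2}, $\lambda_1^\alpha(B_R^\ext)$ is negative precisely when $\alpha<-(d-2)/R$. In that case
\begin{equation}\label{implicit}
  \lambda_1^\alpha(B_R^\ext)=-k^2,\qquad\text{where $k>0$ is the unique solution of}\quad f_k(1/R)=|\alpha|\,.
\end{equation}

\begin{Proposition}\label{Prop.f}
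The function~$f$ is continuous and convex on $[0,\infty)$, and $n/2\le f'\le n-1$ on $(0,\infty)$. In particular, $f(m)=k+m$ if $d=3$. Moreover, $t\mapsto f(t^{4/5})$ is concave on $[0,\infty)$.
\end{Proposition}

\begin{proof}
Write $f(m)=mF(z)$ with $z:=k/m$ and $F(z):=zK_{d/2}(z)/K_{d/2-1}(z)$. By \cite[9.7.2]{AS}, $F(z)/z\to1$ as $z\to\infty$, which gives continuity at $m=0$. Let $\theta:=z\,\frac{d}{dz}$ and define
\[
  A:=F-\frac n2\,,\qquad s:=F-\theta F-\frac n2=f'(m)-\frac n2\,,\qquad v:=z^2F''=mf''(m)\,,\qquad a:=\frac{n(n-2)}4\ge0\,.
\]
Then $\theta A=A-s$ and $\theta s=-v$, while~\eqref{Riccati} becomes $s=a-A^2+z^2$. Applying~$\theta$ to the last identity, we find
\begin{equation}\label{v}
  v=2A(A-s)-2z^2=2a-2(1+A)s\,.
\end{equation}
Hence $A,s,v$ grow at most polynomially as $z\to\infty$, and
\begin{equation}\label{system}
\begin{aligned}
  \theta s&=2(1+A)\,s-2a\,,\\
  \theta(A-s)&=(1+2A)(A-s)-2z^2,\\
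  \theta v&=2(1+A)\,v-2s(A-s)\,.
\end{aligned}
\end{equation}

We use the following sign rule. Suppose that $g$ grows at most polynomially and $\theta g=cg-q$ on $(0,\infty)$, where $q\ge0$ and $c(z)\ge z$ for large~$z$. Then $g\ge0$, because $g(z)\exp(-\int_1^zc(t)\,dt/t)$ is non-increasing and tends to zero at infinity.

Applied to the three lines of~\eqref{system} in turn, the rule gives $s\ge0$, $A\ge s$ and $v\ge0$. Thus~$f$ is convex and $f'\ge n/2$. From~\eqref{v} we get $a\ge s+As\ge s+s^2$. This means that $s\le(n-2)/2$, i.e.\ $f'\le n-1$. It also shows that $(n/2)^2\ge a\ge As$.

Finally, let $D:=\frac14f'-mf''=\frac14(\frac n2+s)-v$. By~\eqref{system}, $\theta D=(2A+\frac94)D-q$ with
\begin{align*}
  q&=\tfrac14\big(2A+\tfrac94\big)\big(\tfrac n2+s\big)-2s(A-s)\\
  &\ge\tfrac12A\big(\sqrt{As}+s\big)-2s(A-s)
  =\tfrac12\sqrt s\,\big(\sqrt A+\sqrt s\big)\big(\sqrt A-2\sqrt s\big)^2\ge0\,.
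\end{align*}
So $D\ge0$, which says that $m^{-1/4}f'(m)$ is non-increasing. This is the asserted concavity.
\end{proof}

Since~$f$ is increasing, \eqref{cap.ball}, \eqref{implicit} and Proposition~\ref{Prop.reduction} show that $R\mapsto\lambda_1^\alpha(B_R^\ext)$ is non-increasing. For $d=2$ this is \cite[Prop.~5]{KL1}.

\section{Proof of Theorem~\ref{Thm.cap}}\label{Sec.cap}

Equality for balls is~\eqref{cap.ball}. To prove~\eqref{cap.bound} we use a test function~$e^{-w}$, where~$w$ solves a regularised version of the equation
\[
  |\nabla w|=f(\text{mean curvature of the level set of }w)\,.
\]
Its energy density will be dominated by the divergence of a vector field whose flux through~$\Sigma$ is controlled by the convexity of~$f$.

\subsection{Auxiliary functions}
Define on~$\Real$
\[
  G_0(h):=f(h_+/n)\,,\qquad
  Q_0(W):=\begin{cases}W-k&\text{if }W\le k\,,\\ n\,f^{-1}(W)&\text{if }W\ge k\,.\end{cases}
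\]
By Proposition~\ref{Prop.f}, $G_0$ is convex, non-decreasing and Lipschitz, while~$Q_0$ is continuous, increasing and unbounded. To a pair $(G,Q)$ we associate the function
\begin{equation}\label{residual}
  \mathcal R(W):=W^2+k^2-2WG(h)+hG(h)-\frac{h^2}n\,G'(h)\,,\qquad h=Q(W)\,.
\end{equation}
For the pair $(G_0,Q_0)$, with $h^2G_0'(h)$ read as zero at $h=0$, we have $\mathcal R\le0$ on $[0,\infty)$. Indeed, if $W>k$, then $W=G_0(h)=f(m)$ with $h=nm$, and $\mathcal R(W)=0$ by~\eqref{Riccati}. If $0\le W\le k$, then $\mathcal R(W)=-W(k-W)$.

Choose $r_0>0$ such that every point of~$\Sigma$ lies on the boundary of a ball of radius~$r_0$ contained in~$\Omega$. Fix~$K$ with $Q_0(K-k)>n/r_0$; note that $K>2k$.

For $0<\delta<k/4$, let $G$ and~$Q$ be the convolutions of $G_0$ and~$Q_0$ with a non-negative even mollifier supported in $(-\delta,\delta)$. These functions are smooth and satisfy
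\begin{gather}
  G\ge k\,,\qquad G'\ge0\,,\qquad G''\ge0\,,\qquad Q'\ge0\,,\qquad Q(K)>n/r_0\,,\label{GQ1}\\
  Q(W)=W-k\quad\text{and}\quad G'(Q(W))=0\qquad\text{for}\quad W\le3k/4\,.\label{GQ2}
\end{gather}
The derivative $G_0'$ is bounded and is continuous away from zero. Hence, as $\delta\to0$, the functions $G$, $Q$ and $h^2G'(h)$ converge locally uniformly to $G_0$, $Q_0$ and $h^2G_0'(h)$. With~$\mathcal R$ now referring to $(G,Q)$, it follows that
\begin{equation}\label{rho}
  \rho_\delta:=\max_{[0,K+k]}\mathcal R_+\xrightarrow[\delta\to0]{}0\,.
\end{equation}

\subsection{The regularised flow}
We may assume that $0\in\Omega$ and $\overline\Omega\subset B_{L_0}$, balls being centred at the origin. For $L>L_0$ and $0<\eps\le k/4$, put
\[
  D_L:=B_L\setminus\overline\Omega\,,\qquad\ell:=\frac k4\,(L-L_0)\,,\qquad
  W:=\sqrt{\eps^2+|\nabla w|^2}\,,\qquad N:=\frac{\nabla w}W\,.
\]

\begin{Proposition}\label{Prop.flow}
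There exists $w\in C^\infty(\overline{D_L})$ such that
\begin{equation}\label{PDE}
  \dive N=Q(W)\ \text{ in }D_L\,,\qquad w=0\ \text{ on }\Sigma\,,\qquad w=\ell\ \text{ on }\partial B_L\,,
\end{equation}
and
\begin{equation}\label{apriori}
  w(y)\ge\frac k4\,(|y|-L_0)_+\,,\qquad|\nabla w(y)|\le K\qquad\text{for all }y\in\overline{D_L}\,.
\end{equation}
\end{Proposition}

\begin{proof}
The equation has the form $a^{ij}(\nabla w)\,\partial_i\partial_jw=b(\nabla w)$, with $(a^{ij})=(I-N\otimes N)/W$ positive definite and $b=Q(W)$. Take a smooth cut-off $0\le\chi\le1$ on~$\Real^d$, equal to one on $\overline{B_K}$ and to zero outside $B_{K+1}$. Replace $a^{ij}$ by $\chi a^{ij}+(1-\chi)\delta^{ij}$ and $b$ by~$\chi b$. The modified equation is uniformly elliptic, and its coefficients are smooth functions of~$\nabla w$ alone, constant for large $|\nabla w|$. For such equations, the Dirichlet problem with smooth data on a smooth bounded domain has a solution that is smooth up to the boundary (\cite[Thm.~15.10]{GT} and Schauder regularity). Let~$w$ be a solution with the boundary values in~\eqref{PDE}. It suffices to prove~\eqref{apriori}, because the modification is then inactive.

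Write $\mathcal L[w]:=\dive N-Q(W)$. Suppose that~$\phi$ is smooth, with $|\nabla\phi|\le K$ and $\mathcal L[\phi]<0$ in~$D_L$, and that $\phi\ge w$ on~$\partial D_L$. Then $\phi\ge w$ in~$D_L$. Otherwise, at an interior maximum of $w-\phi$ we would have $\nabla w=\nabla\phi$ and $\nabla^2w\le\nabla^2\phi$, whence $0=\mathcal L[w]\le\mathcal L[\phi]<0$. The same holds with the last three inequalities for~$\phi$ reversed: if $\mathcal L[\phi]>0$ and $\phi\le w$ on $\partial D_L$, then $\phi\le w$ in~$D_L$.

For $\phi(y)=c\,|y-y_0|+\mathrm{const}$ with $y_0\in\Omega$, we have
\[
  \mathcal L[\phi]=\frac c{\sqrt{c^2+\eps^2}}\,\frac n{|y-y_0|}-Q\big(\sqrt{c^2+\eps^2}\big)\,.
\]
By~\eqref{GQ2}, the functions $0$ and $\frac k4(|y|-L_0)$ are lower barriers. This gives the first bound in~\eqref{apriori}. By~\eqref{GQ1}, the functions
\[
  \ell+K(L-|y|)\qquad\text{and}\qquad K(|y-y_0|-r_0)
\]
are upper barriers, whenever the ball of radius~$r_0$ centred at~$y_0$ lies in~$\Omega$. For the second function, note that $|y-y_0|-r_0\ge L-L_0$ on~$\partial B_L$.

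At each point of~$\partial D_L$, one lower and one upper barrier coincide with~$w$. Since the tangential derivatives of~$w$ vanish there, $|\nabla w|\le K$ on~$\partial D_L$. Differentiating the modified equation shows that every directional derivative of~$w$ solves a linear elliptic equation with bounded coefficients and no term of order zero. The maximum principle then gives $|\nabla w|\le K$ in~$D_L$.
\end{proof}

\subsection{A divergence inequality}
Below,~$C$ denotes constants that may depend on $\Omega$, $k$ and~$\delta$, but not on $\eps$ or~$L$. By~\eqref{apriori}, $\eps\le W\le K+k$. Set
\[
  h:=\dive N=Q(W)\,,\qquad P:=I-N\otimes N>0\,,\qquad Z:=(N\cdot\nabla)N\,,
\]
and let $DN:=(\partial_jN_i)_{i,j}$. The functions $G,G',G''$ are evaluated at~$h$. Direct differentiation gives
\[
  DN=\frac{P\,\nabla^2w}W\,,\qquad\nabla W=\nabla^2w\,N\,,\qquad Z=\frac{P\,\nabla W}W\,,\qquad\dive Z=N\cdot\nabla h+\tr\big((DN)^2\big)\,.
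\]
Since $1-|N|^2=\eps^2/W^2$, we also have
\[
  \nabla w\cdot N=W-\frac{\eps^2}W\,,\qquad\nabla w\cdot Z=\frac{\eps^2}{W^2}\,N\cdot\nabla W\,,\qquad
  \nabla h\cdot Z=\frac{Q'(W)}W\,\nabla W\cdot P\,\nabla W\ge0\,.
\]
Consider the vector field $Y_0:=e^{-2w}(G\,N-G'Z)$. In its divergence the two terms $G'\,N\cdot\nabla h$ cancel, and the term $-G''\,\nabla h\cdot Z$ is non-positive. Therefore
\begin{equation}\label{div0}
  e^{2w}\dive Y_0\le hG-2WG-G'\tr\big((DN)^2\big)+\frac{2\eps^2G}W+\frac{2\eps^2G'}{W^2}\,N\cdot\nabla W\,.
\end{equation}

We need to estimate the trace only where $G'\ne0$. At such points $W>3k/4>\eps$ by~\eqref{GQ2}, so $e:=\nabla w/|\nabla w|$ is well defined. The matrix~$DN$ is similar to the symmetric matrix $S:=P^{1/2}\,\nabla^2w\,P^{1/2}/W$, which has trace~$h$. Using $P^{1/2}e=(\eps/W)\,e$ and $N\cdot\nabla W=|N|^2\,e\cdot\nabla^2w\,e$, we obtain
\[
  \sigma:=e\cdot Se=\frac{\eps^2}{W^3}\,e\cdot\nabla^2w\,e=\frac{\eps^2\,N\cdot\nabla W}{W(W^2-\eps^2)}\,.
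\]
In an orthonormal basis containing~$e$, the other~$n$ diagonal entries of~$S$ add up to $h-\sigma$. Hence
\[
  \tr\big((DN)^2\big)=\tr(S^2)\ge\frac{(h-\sigma)^2}n\ge\frac{h^2}n-\frac{2h\sigma}n\,.
\]
We insert this into~\eqref{div0} and use~\eqref{residual}, \eqref{rho} and $\eps^2/W\le\eps$. The result is
\begin{equation}\label{div1}
  e^{2w}\dive Y_0\le-W^2-k^2+\rho_\delta+C\eps+\eps^2\beta(W)\,N\cdot\nabla W\,,
\end{equation}
where $\beta(t):=0$ for $t\le k/2$ and
\[
  \beta(t):=2G'(Q(t))\left(\frac1{t^2}+\frac{Q(t)}{n\,t\,(t^2-\eps^2)}\right)\qquad\text{for}\quad t>k/2\,.
\]

By~\eqref{GQ2}, $\beta$ is smooth. Both~$\beta$ and its primitive $\Gamma(t):=\int_0^t\beta$ are bounded on $[0,K+k]$, uniformly in $\eps\le k/4$. The last term of~\eqref{div1} contains second derivatives of~$w$, but it is a divergence up to a bounded remainder:
\[
  e^{2w}\dive\big(e^{-2w}\,\Gamma(W)\,N\big)=\beta(W)\,N\cdot\nabla W+\Gamma(W)\,(h-2\nabla w\cdot N)\,.
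\]
Consequently, the field $Y:=Y_0-\eps^2e^{-2w}\,\Gamma(W)\,N$ satisfies
\begin{equation}\label{div2}
  e^{-2w}\big(|\nabla w|^2+k^2\big)\le-\dive Y+(\rho_\delta+C\eps)\,e^{-2w}\qquad\text{in }D_L\,.
\end{equation}

\subsection{The boundary terms}
On~$\partial B_L$, let~$\nu$ denote the outer normal to~$B_L$. Let $H$ be the tangential divergence of~$\nu$, so that $H=nM$ on~$\Sigma$ and $H=n/L$ on~$\partial B_L$. Since~$w$ is locally constant on~$\partial D_L$, we have $N=\tau\nu$ there, with $|\tau|<1$. The tangential divergence of~$N$ is~$\tau H$, and thus
\[
  \nu\cdot Z=\tau\,\nu\cdot(DN\,\nu)=\tau\,(h-\tau H)\,.
\]
It follows that
\begin{equation}\label{flux}
  Y\cdot\nu=e^{-2w}\,\tau\,\big[G(h)+G'(h)\,(\tau H-h)-\eps^2\Gamma(W)\big]\qquad\text{on }\partial D_L\,.
\end{equation}
On~$\partial B_L$ this gives $|Y\cdot\nu|\le Ce^{-2\ell}$. On~$\Sigma$ we have $w=0$, and $\tau\ge0$ because $w\ge0$. As~$G$ is convex, positive and non-decreasing,
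\[
  Y\cdot\nu\le\tau\,G(\tau nM)+C\eps^2\le G(nM_+)+C\eps^2\qquad\text{on }\Sigma\,.
\]

Now we integrate~\eqref{div2} over~$D_L$. By~\eqref{apriori}, the integral of $e^{-2w}$ is at most $I_0:=\int_{\Real^d}e^{-k(|y|-L_0)/2}\,dy$, which does not depend on $\delta$, $\eps$ or~$L$. The divergence theorem yields
\[
  \int_{D_L}e^{-2w}\big(|\nabla w|^2+k^2\big)\le\int_\Sigma G(nM_+)+I_0\,\rho_\delta+C\eps+CL^ne^{-2\ell}\,.
\]
The function $(e^{-w}-e^{-\ell})_+/(1-e^{-\ell})$, extended by zero outside~$B_L$, is a competitor in~\eqref{cap}. Hence the left-hand side is at least $(1-e^{-\ell})^2\Capa_k(\Omega)$. Letting first $L\to\infty$, then $\eps\to0$ and finally $\delta\to0$, we arrive at
\[
  \Capa_k(\Omega)\le\int_\Sigma G_0(nM_+)=\int_\Sigma f(M_+)\,.
\]
The formula for $d=3$ follows from Proposition~\ref{Prop.f}. \qed

\section{Proof of Theorem~\ref{Thm}}\label{Sec.proof}

Let $\cM_p(\Sigma)=1/R$. The ball~$B_R$ satisfies this constraint, so we only have to show that $\lambda_1^\alpha(\Omega^\ext)\le\lambda_1^\alpha(B_R^\ext)$.

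If $d=2$, the $J$ components of~$\Omega$ are simply connected, since~$\Omega^\ext$ is connected. Hence $2\pi J/|\Sigma|=|\Sigma|^{-1}\int_\Sigma M\le1/R$. The claim follows from Theorem~\ref{Thm.old}\,(i) and the monotonicity in the radius.

Let $d\ge3$. There is nothing to prove if $\lambda_1^\alpha(B_R^\ext)=0$. Otherwise, take~$k$ as in~\eqref{implicit}. By Proposition~\ref{Prop.reduction}, it is enough to establish
\begin{equation}\label{goal}
  \Capa_k(\Omega)\le|\Sigma|\,f_k(1/R)=|\alpha|\,|\Sigma|\,.
\end{equation}
Since $f_k$ is increasing and $\cM_p$ is non-decreasing in~$p$, this follows from the estimates below.

For $d=3$, Theorem~\ref{Thm.cap} gives $\Capa_k(\Omega)\le|\Sigma|\,f_k(\cM_1(\Sigma))$. For $d\ge4$, we combine Theorem~\ref{Thm.cap} with Jensen's inequality for the concave function $t\mapsto f_k(t^{4/5})$ and get
\[
  \Capa_k(\Omega)\le\int_\Sigma f_k(M_+)\le|\Sigma|\,f_k\big(\cM_{5/4}(\Sigma)\big)\,.
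\]

Finally, let~$\Omega$ be convex and put $R_1:=1/\cM_1(\Sigma)$. We use parallel coordinates as in~\cite{KL1,KL2}, together with the concavity property that underlies the interior result~\cite{BFNT}. Let $\mathcal A(t)$ be the area of the outer parallel surface at distance~$t$. Then $\mathcal A(0)=|\Sigma|$ and $\mathcal A'(0)=n\int_\Sigma M=n|\Sigma|/R_1$. By the general Brunn--Minkowski theorem for quermassintegrals \cite[Sec.~7.4]{Schneider}, $\mathcal A^{1/n}$ is concave on $[0,\infty)$. Therefore
\[
  \mathcal A(t)\le|\Sigma|\,(1+t/R_1)^n.
\]
We test~\eqref{cap} with $\psi(R_1+\operatorname{dist}(\cdot,\Omega))/\psi(R_1)$. The co-area formula and~\eqref{cap.ball} give $\Capa_k(\Omega)\le|\Sigma|\,f_k(\cM_1(\Sigma))$. This proves~\eqref{goal} in all cases. \qed

\section{Conclusions}\label{Sec.end}

\subsection{Uniqueness of the maximiser}

\begin{Theorem}
Let $d\ge3$ and $\alpha<-(d-2)/R$. In each case of Theorem~\ref{Thm}, the maximum is attained only by balls of radius~$R$.
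\end{Theorem}

\begin{proof}
For a maximiser, \eqref{goal} and Proposition~\ref{Prop.reduction} provide a non-negative solution of~\eqref{over}. We apply a theorem of Sirakov~\cite{Sirakov}. Let~$\Omega$ be a finite union of smooth bounded domains with disjoint closures and connected exterior. Let~$g$ be Lipschitz and non-increasing. Suppose that $\Delta u+g(u)=0$ has a non-negative solution in~$\Omega^\ext$ that vanishes at infinity, equals a positive constant on each boundary component, and has a constant non-positive normal derivative there. Then~$\Omega$ is a single ball. With $g(u)=-k^2u$ this shows that our~$\Omega$ is a ball, and the constraint fixes its radius.
\end{proof}

\subsection{Sharpness of the constraint}

\begin{Theorem}\label{Thm.sharp}
Let $d\ge3$, $R>0$ and $\alpha<-(d-2)/R$. The reverse inequality $\lambda_1^\alpha(\Omega^\ext)>\lambda_1^\alpha(B_R^\ext)$ holds
\begin{enumerate}
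\item[(i)] for some convex admissible set with $\cM_p(\Sigma)=1/R$, whenever $0<p<1$;
\item[(ii)] for some star-shaped admissible set with $|\Sigma|^{-1}\int_\Sigma M=1/R$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We start with a lower bound obtained by the vector-field method used in~\cite{Xiong}. Let~$k$ be as in~\eqref{implicit}. Since $f_k(2/R)>|\alpha|$, there are $\kappa\in(0,k)$ and $\eta\in(0,1)$ with $\eta f_\kappa(2/R)\ge|\alpha|$. Suppose that
\begin{equation}\label{star}
  0\in\Omega\subset B_{R/2}\qquad\text{and}\qquad y\cdot\nu(y)>\eta\,|y|\quad\text{on }\Sigma\,.
\end{equation}
The field $X(y):=f_\kappa(1/|y|)\,y/|y|$ satisfies $X\cdot\nu\ge|\alpha|$ on~$\Sigma$, and $\dive X=|X|^2-\kappa^2$ by~\eqref{Riccati}. For $u\in C_0^\infty(\Real^d)$, integrating $\dive(u^2X)$ gives
\[
  \int_{\Omega^\ext}\big(|\nabla u|^2+\kappa^2u^2\big)=\int_{\Omega^\ext}|\nabla u+uX|^2+\int_\Sigma u^2\,X\cdot\nu\ge|\alpha|\int_\Sigma u^2.
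\]
Thus~\eqref{star} implies $\lambda_1^\alpha(\Omega^\ext)\ge-\kappa^2>\lambda_1^\alpha(B_R^\ext)$. Shrinking~$\Omega$ by a homothety preserves~\eqref{star} and increases any positive curvature average. It therefore suffices to find sets satisfying~\eqref{star} for which the relevant average lies in $(0,1/R]$.

(i) Take $\eta_1\in(\eta,1)$ and finitely many unit vectors~$\xi_j$ such that $g(y):=\max_j\xi_j\cdot y\ge\eta_1|y|$ for all~$y$. Let~$g_\eps$ be the radial mollification of~$g$ at a small scale~$\eps$. It is convex, and it satisfies
\[
  g\le g_\eps\le g+\eps\,,\qquad|\nabla g_\eps|\le1\,,\qquad|\nabla^2g_\eps|\le C/\eps\,.
\]
The convex set $\Omega_\eps:=\{g_\eps<1\}$ lies in the polytope $\Pi:=\{g<1\}\subset B_{1/\eta_1}$. On its boundary, convexity gives $y\cdot\nabla g_\eps\ge1-g_\eps(0)\ge1-\eps$. Hence $\partial\Omega_\eps$ is smooth, with $M\le C/\eps$ and $y\cdot\nu\ge(1-\eps)\,\eta_1|y|>\eta|y|$.

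We have $g_\eps(y)=g(y)$ whenever~$g$ is linear in the $\eps$-neighbourhood of~$y$. So $\partial\Omega_\eps$ contains the faces of~$\Pi$, up to a set of area $O(\eps)$. As $|\partial\Omega_\eps|\le|\partial\Pi|$, the curved part of $\partial\Omega_\eps$ has area $O(\eps)$. Consequently $\int_{\partial\Omega_\eps}M^p=O(\eps^{1-p})$, and $\cM_p(\partial\Omega_\eps)\to0$. For small~$\eps$, the set $\frac12\eta_1R\,\Omega_\eps$ has the required properties.

(ii) We perturb one of the sets just constructed. That $C^1$-small perturbations can make the total mean curvature negative was observed by Glaudo~\cite{Glaudo}; here is an elementary version. Let $\varphi\in C_0^\infty(\Real^n)$ be radial, non-zero and non-decreasing in the radius~$t$. Its graph, oriented upwards, has total mean curvature
\[
  n\int M=\int_{\Real^n}\frac{\varphi'^2\varphi''}{1+\varphi'^2}
  =-(n-1)\,|\mathbb S^{n-1}|\int_0^\infty(\varphi'-\arctan\varphi')\,t^{n-2}\,dt<0\,,
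\]
because $n\ge2$. Into a flat piece of the boundary we press about $cj^n$ disjoint dimples, where $c>0$ is fixed and each dimple is a copy of this graph scaled by~$1/j$. The integral $\int_\Sigma M$ decreases by an amount of order $j^n\cdot j^{1-n}=j$, so it is negative for large~$j$. If $\sup|\varphi'|$ is small and~$j$ is large, then~\eqref{star} persists, also when~$\varphi$ is replaced by~$\gamma\varphi$ with $\gamma\in[0,1]$. The average of~$M$ is continuous in~$\gamma$, positive at $\gamma=0$ and negative at $\gamma=1$. It thus takes a value in $(0,1/R]$.
\end{proof}

\subsection{Dimensions four and higher}
Theorem~\ref{Thm.cap} also gives a bound in terms of~$\cM_1$ alone in every dimension.

\begin{Corollary}
For $d\ge3$, $\alpha<0$ and every admissible set,
\[
  \lambda_1^\alpha(\Omega^\ext)\le-\big(|\alpha|-(d-2)\,\cM_1(\Sigma)\big)_+^2\,.
\]
\end{Corollary}

\begin{proof}
Suppose that $k:=|\alpha|-(d-2)\cM_1(\Sigma)$ is positive. By Proposition~\ref{Prop.f}, $f_k(m)\le k+(d-2)m$. Theorem~\ref{Thm.cap} then gives $\Capa_k(\Omega)\le|\alpha|\,|\Sigma|$, and Proposition~\ref{Prop.reduction} applies.
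\end{proof}

For $d=3$ this is~\eqref{3D}. In every dimension it shows that a negative eigenvalue exists as soon as $|\alpha|>(d-2)\cM_1(\Sigma)$, which is the exact threshold for balls. For mean-convex outer-minimising boundaries, this threshold statement is already contained in~\cite{Xiong,Bundrock}. It supports the following completion of Theorem~\ref{Thm}, which we have not been able to prove.

\begin{Conjecture}
Identity~\eqref{result} holds with $p=1$ for all admissible sets also when $d\ge4$.
\end{Conjecture}

A proof would require test functions that are not constant on~$\Sigma$. Indeed, for $d\ge4$ the convex function~$f_k$ is not affine, as one sees from~\eqref{v}. The capacity of two balls tends to the sum of their capacities as they move apart. So two distant balls of suitably different radii violate~\eqref{goal} with $p=1$, even though the eigenvalue inequality holds for them, the ground state concentrating at the larger ball.

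\end{document}
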